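\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Liapunov center theorem on every low energy level]
{Liapunov center theorem on every low energy level for a compact set of minima}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a $C^2$ Hamiltonian have a strict local minimum along a compact set $K$, and let the linearized system have a non-zero eigenvalue at each point of $K$. We prove that every sufficiently low energy level carries a non-stationary periodic solution near $K$, with a period bounded independently of the energy. No symmetry, non-degeneracy or regularity of $K$ is required. For a strictly minimal orbit $\Gamma(q_0)$ of a symmetric system $\ddot q=-\nabla U(q)$ we find at least $\operatorname{rank}\nabla^2U(q_0)$ periodic trajectories on every low level and locate their periods. The orbit may have any isotropy group and need not be isolated in the critical set, and resonances are allowed. The results apply to the ground states of the Lennard-Jones and Schwarzschild $N$-body problems for all $N$.
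\end{abstract}

\maketitle

\section{Introduction}

The Liapunov center theorem attaches a family of small periodic solutions to a non-resonant frequency of a non-degenerate equilibrium. Weinstein \cite{We} and Moser \cite{Mo} showed that resonances do no harm at a non-degenerate minimum of a Hamiltonian with $n$ degrees of freedom: each low energy level carries at least $n$ periodic trajectories. Extensions, still for non-degenerate equilibria, are given in \cite{Ba,FR,MRS}. Isolated degenerate equilibria were treated by Szulkin \cite{Sz} and by Dancer and Rybicki \cite{DR}.

A continuous symmetry produces equilibria which are not isolated. Let $\bR^n$ be an orthogonal representation of a compact Lie group $\Gamma$, let $\Omega\subset\bR^n$ be open and invariant, and let $U\in C^2(\Omega,\bR)$ be invariant. P\'erez-Chavela, Rybicki and Strzelecki \cite{PRS} studied the system
\begin{equation}\label{newton}
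\ddot q(t)=-\nabla U(q(t))
\end{equation}
near an orbit of minima $\Gamma(q_0)$. They assumed that the orbit is isolated in $(\nabla U)^{-1}(0)$ and that the isotropy group $\Gamma_{q_0}$ is trivial. For every non-resonant eigenvalue $\beta^2>0$ of $\nabla^2U(q_0)$ they obtained a sequence of periodic solutions approaching the orbit, with minimal periods tending to $2\pi/\beta$. The theorem was later extended to toral isotropy groups \cite{KPR} and to finite cyclic ones \cite{GKRS}. Strzelecki \cite{St} extended it to Hamiltonian systems and to isolated free orbits with non-zero Brouwer index. As in \cite{PRS}, his solutions form a connected family. All these theorems need an isolated orbit, restrict its isotropy group, and do not count the solutions of a given energy.

Our first result removes both restrictions and gives a count of Weinstein's type. Two solutions are called \emph{distinct} if their trajectories in the phase space are different, and \emph{distinct modulo $\Gamma$} if no element of $\Gamma$ maps one trajectory onto the other. We write $\bN=\{1,2,\dots\}$.

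\begin{Theorem}[Symmetric Liapunov center theorem on every low level]\label{thmA}
Let $U\in C^2(\Omega,\bR)$ be $\Gamma$-invariant and let $q_0\in\Omega$. Suppose that
\begin{enumerate}
\item $U(q)>U(q_0)$ for all $q\notin\Gamma(q_0)$ in some neighborhood of $\Gamma(q_0)$,
\item $\ell=\operatorname{rank}\nabla^2U(q_0)\ge1$.
\end{enumerate}
Let $\beta_1^2,\dots,\beta_\ell^2$, with $\beta_i>0$, be the positive eigenvalues of $\nabla^2U(q_0)$, repeated according to multiplicity. Fix $\delta>0$ and $\tau>0$ such that $d(\tau)=\#\{i:\tau\beta_i\in2\pi\bN\}\ge1$. Then for every sufficiently small $E>0$, among the non-stationary periodic solutions of \eqref{newton} which have energy $U(q_0)+E$ and stay within distance $\delta$ of $\Gamma(q_0)$,
\begin{enumerate}
\item[(a)] there are $d(\tau)$ distinct ones with periods in $(\tau-\delta,\tau+\delta)$, and these periods are minimal if $\tau=2\pi/\beta_j$ and no ratio $\beta_i/\beta_j$ is an integer greater than $1$;
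\item[(b)] there are $\ell$ distinct ones with periods bounded independently of $E$.
\end{enumerate}
If $\Gamma_{q_0}$ is finite, then the solutions in {\rm(a)} and in {\rm(b)} can be chosen distinct modulo $\Gamma$.
\end{Theorem}

An orbit of minima which is isolated in $(\nabla U)^{-1}(0)$ satisfies (1), since any nearby point with the same value of $U$ is critical. Hence part (a) contains Theorem 1.1 of \cite{PRS} and the theorems on minimal orbits in \cite{GKRS,KPR}.

In fact neither the symmetry nor the Newtonian form is needed. Let $(M,\omega)$ be a symplectic manifold of dimension $2n$, with a compatible almost complex structure $J$ and the metric $\langle\cdot,\cdot\rangle=\omega(\cdot,J\cdot)$. For $H\in C^2(M,\bR)$ consider the system
\begin{equation}\label{ham}
\dot z(t)=J\nabla H(z(t)).
\end{equation}
We call a non-empty compact set $K\subset M$ a \emph{strict minimum set} if $H=0$ on $K$ and $H>0$ on $M\setminus K$. This is a local condition, because $M$ can be replaced by a neighborhood of $K$. The linearization of \eqref{ham} at $x\in K$ has eigenvalues $\pm i\beta_1(x),\dots,\pm i\beta_n(x)$ with \emph{frequencies} $\beta_1(x)\ge\dots\ge\beta_n(x)\ge0$, see Lemma \ref{linear}. If $\beta_1(x)>0$, let
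\[
\tau_1(x)\le\tau_2(x)\le\cdots
\]
be the list, with repetitions, of the numbers $2\pi m/\beta_i(x)$, where $m\in\bN$ and $\beta_i(x)>0$. If $\beta_1>0$ on $K$, these functions are continuous, and we put $\tau_i^-=\min_K\tau_i$ and $\tau_i^+=\max_K\tau_i$.

\begin{Theorem}[Liapunov center theorem for a compact set of minima]\label{thmB}
Let $K$ be a strict minimum set of $H\in C^2(M,\bR)$ such that $\beta_1>0$ on $K$, and let $\delta>0$. Then for every sufficiently small $E>0$ the system \eqref{ham} has a non-stationary periodic solution of energy $E$ which stays within distance $\delta$ of $K$ and has a period smaller than $\tau_{n+2}^++\delta$.
\end{Theorem}

\begin{Theorem}[Periods and multiplicity]\label{thmC}
Under the assumptions of Theorem \ref{thmB}, let $j\le k$ satisfy
\[
\tau_k^+<\tau_{k+1}^-\qquad\text{and}\qquad\tau_k^+-\tau_j^+<\tau_1^-.
\]
Let a compact Lie group $\Gamma$, possibly trivial, act smoothly on $M$, preserving $\omega$ and $H$, with finite isotropy groups on $K$. Then for every sufficiently small $E>0$ there are $k-j+1$ non-stationary periodic solutions of \eqref{ham} of energy $E$, distinct modulo $\Gamma$, which stay within distance $\delta$ of $K$ and have periods in $(\tau_j^+-\delta,\tau_k^++\delta)$.
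\end{Theorem}

If the frequencies are constant on $K$, for instance if $K$ is a point, Theorem \ref{thmC} gives as many trajectories on each low level as there are non-zero frequencies; see Subsection \ref{proofA}. This extends Weinstein's theorem to strict minima with a semidefinite Hessian.

The closest earlier results on all low levels concern the case where $K$ is a symplectic submanifold and a Morse--Bott non-degenerate minimum. The existence of periodic solutions on all low levels in that case is known as the generalized Weinstein--Moser conjecture \cite{Gi}. Kerman \cite{Ke} proved it under global resonance conditions, with a count which also involves the cup-length of $K$. Ginzburg and G\"urel \cite{GG} and Usher \cite{Us} proved it under conditions involving the first Chern class of $M$. Theorem \ref{thmB} gives the existence statement without such conditions. Moreover, $K$ need not be symplectic, non-degenerate, or even a manifold. It is known that non-degeneracy cannot simply be omitted, see \cite[Remark 1.2]{GG}; the theorem shows that one non-zero frequency at each point can replace it. For magnetic geodesic flows, existence on all low levels is due to Assenza \cite{As} for nowhere vanishing fields, and to Assenza, Benedetti and Macarini \cite{ABM} for all non-zero fields on closed manifolds. The latter theorem is not covered by ours. Nor do we treat non-minimal orbits or claim connected families, which need not exist under our assumptions (Example \ref{nobranch}).

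The proof does not compare Conley indices of the equilibria, since $K$ need not be isolated in the critical set. We work on a bundle of small loops, as Ginzburg and Kerman \cite{GK} do, with a linking of the Hofer--Zehnder type \cite{HZ}. Bounding the period by the index is an idea taken from \cite{As,GG,Us}, and the multiplicity argument rests on the cohomological method of Fadell and Rabinowitz \cite{FR}. The particular feature of our argument is that we apply to the \emph{mean} of $H$ along a loop a cut-off function of height $O(E)$, whose slope is bounded independently of $E$. Together with the inequality $|\nabla H|^2\le CH$, this forces all relevant critical loops to have size $O(\sqrt E)$, however degenerate the minimum is.

Section \ref{prelim} contains the linear theory and a minimax principle. The three theorems are proved in Section \ref{main}. In Section \ref{appl} we give applications and examples showing the role of the assumptions.

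\section{Preliminary results}\label{prelim}

Throughout, $S^1=\bR/\bZ$, integrals without limits are taken over $S^1$, and cohomology has rational coefficients.

\subsection{The linearized system}\label{sslinear}

Let $J$ be an orthogonal complex structure on $\bR^{2n}$. Let $V$ be the space of loops in $L^2(S^1,\bR^{2n})$ with mean zero, with norm $|\cdot|_2$. The group $S^1$ acts on $V$ by time shifts. For $m,\nu\in\bN$ put
\[
V_m^\pm=\{t\mapsto e^{\pm2\pi mtJ}w:w\in\bR^{2n}\},\qquad V_m=V_m^+\oplus V_m^-,\qquad V^\nu=V_1\oplus\dots\oplus V_\nu .
\]
Accordingly $V^\nu=V^{\nu,+}\oplus V^{\nu,-}$, $v=v^++v^-$ and $\dim V^{\nu,\pm}=2n\nu$. We identify $V_m$ with $\bC^{2n}$ by $v(t)=\operatorname{Re}(ce^{2\pi imt})$. Then $S^1$ acts on $V_m$ with weight $m$, and invariant subspaces of $V^\nu$ are complex. For $v=\sum v_m$ with $v_m\in V_m$, define the $H^{1/2}$-norm by $\|v\|^2=\pi\sum m|v_m|_2^2$. The symplectic area enclosed by $v$ is
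\[
A(v)=\frac12\int\langle-J\dot v,v\rangle\,dt=\|v^+\|^2-\|v^-\|^2 .
\]
For a symmetric matrix $S$ and $T\ge0$ put
\[
P(v)=\frac12\int\langle Sv,v\rangle\,dt,\qquad Q_T=A-TP .
\]
These forms are $S^1$-invariant, and the spaces $V_m$ are mutually orthogonal for them.

\begin{Lemma}\label{linear}
Let $S\ge0$. Then the eigenvalues of $JS$ are $\pm i\beta_1,\dots,\pm i\beta_n$ with $\beta_l\ge0$. On $V_m$ the form $Q_T$ has real Morse index $2n+2\#\{l:T\beta_l>2\pi m\}$ and real nullity $2\#\{l:T\beta_l=2\pi m\}$.
\end{Lemma}

\begin{proof}
The Hermitian matrix $G=-iJ$ has signature $(n,n)$ and $G^{-1}=G$. The matrix $GS$ has the same eigenvalues as the Hermitian matrix $S^{1/2}GS^{1/2}$. Since $JS$ is real, the first claim follows. On $V_m=\bC^{2n}$ the form $4Q_T$ has the matrix $2\pi mG-TS$. The two Schur complements in
\[
\begin{pmatrix}2\pi mG&(TS)^{1/2}\\(TS)^{1/2}&I\end{pmatrix}
\]
are $2\pi mG-TS$ and $I-\frac T{2\pi m}S^{1/2}GS^{1/2}$. Hence they have equal nullities, and the index of the first exceeds that of the second by $n$. The eigenvalues of the second are $1\pm T\beta_l/(2\pi m)$.
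\end{proof}

\subsection{A necessary condition}

The next lemma is standard. It does not assume that $\beta_1>0$.

\begin{Lemma}\label{necessary}
Let $z_p$ be non-stationary solutions of \eqref{ham} with periods $T_p\to T\in[0,\infty)$, and let $z_p(0)\to x\in K$. Then $z_p\to x$ uniformly and $T\beta_l(x)\in2\pi\bN$ for some $l$.
\end{Lemma}

\begin{proof}
Uniform convergence follows from continuous dependence on initial data. Work in a Darboux chart at $x$, with constant $J$, and let $S$ be the Hessian of $H$ at $x$. Write $z_p(T_pt)=\bar z_p+\varepsilon_py_p(t)$, where $y_p$ has mean zero and $\max|y_p|=1$. Then
\[
\nabla H(z_p(T_pt))=\nabla H(\bar z_p)+\varepsilon_p\big(Sy_p(t)+o(1)\big).
\]
The left side has mean zero by \eqref{ham}, so $\nabla H(\bar z_p)=o(\varepsilon_p)$. Thus $\dot y_p=T_pJSy_p+o(1)$. By the Arzel\`a--Ascoli theorem, $\dot y=TJSy$ has a non-zero $1$-periodic solution of mean zero. So $Q_T$ is degenerate on some $V_m$, and Lemma \ref{linear} applies.
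\end{proof}

\subsection{A minimax principle}

We need the following form of a classical index estimate, cf.\ \cite{LS}.

\begin{Lemma}\label{minimax}
Let $X$ be a complete finite-dimensional Riemannian manifold and let $\Phi\in C^2(X,\bR)$ satisfy $|d\Phi|\ge1$ outside a compact set. Let $Y\subset\{\Phi\le0\}$ and $\gamma\in H^d(X,Y)$. If
\[
c(\gamma)=\inf\big\{s>0:\gamma\text{ has non-zero restriction to }(\{\Phi<s\},Y)\big\}
\]
is positive and finite, then $\Phi$ has a critical point of Morse index at most $d$ at the level $c(\gamma)$.
\end{Lemma}

\begin{proof}
Let $0<\varepsilon<\frac14\min\{1,c(\gamma)\}$. Choose a smooth Morse function $\Psi$ which is uniformly $\varepsilon$-close to $\Phi$ together with two derivatives. It has finitely many critical points and satisfies the Palais--Smale condition. Define $c'$ by the same formula for $\Psi$, with $s>\varepsilon$. Then $|c'-c(\gamma)|\le\varepsilon$. If $\Psi$ had no critical point of index $d$ at the level $c'$, then $H^d(\{\Psi<c'+\eta\},\{\Psi<c'-\eta\})=0$ for small $\eta>0$. The restriction $H^d(\{\Psi<c'+\eta\},Y)\to H^d(\{\Psi<c'-\eta\},Y)$ would be injective, contrary to the definition of $c'$. So such a critical point exists, and it lies in a fixed compact set. Let $\varepsilon\to0$ and use the lower semicontinuity of the index.
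\end{proof}

\section{Main result}\label{main}

We prove Theorems \ref{thmB} and \ref{thmC} together. We may decrease $\delta$, so let $\delta<\tau_1^-$. The construction depends on integers $j,k,r$ and numbers $T_1<T_0$, chosen as follows.

\smallskip
\noindent\emph{Case I (Theorem \ref{thmB}).} Put $j=k=1$, $r=0$ and $T_1=\tau_{n+2}^++\delta/2$. The number $T_0$ is chosen in Lemma \ref{test}.

\smallskip
\noindent\emph{Case II (Theorem \ref{thmC}).} Take $\delta$ so small that
\begin{equation}\label{delta}
\tau_k^++\delta<\tau_{k+1}^-,\qquad\tau_k^+-\tau_j^++3\delta<\tau_1^- .
\end{equation}
Put $r=n+k$, $T_1=\tau_k^++\delta/2$ and $T_0=\tau_k^++\delta$.

\smallskip
In both cases fix $x_0\in K$ with $\tau_j(x_0)=\tau_j^+$.

\subsection{Variational setting}

Let $\cN$ be a compact neighborhood of $K$ with smooth boundary, which may be taken as small as we wish. There is a smooth family of embeddings $\phi_x$, $x\in\cN$, of a ball of fixed radius in $T_xM$ into $M$, such that
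\[
\phi_x(0)=x,\qquad d\phi_x(0)=\mathrm{Id},\qquad\phi_x^*\omega=\omega_x .
\]
This is the Darboux theorem with parameters: apply Moser's isotopy argument to $\exp_x^*\omega$, using the radial primitive of $\exp_x^*\omega-\omega_x$, which vanishes to second order at $0$.

Let $B\supset\cN$ be the double of $\cN$, a closed orientable manifold. (Doubling is used for a similar purpose in \cite{ABM}.) Folding $B$ onto $\cN$ and smoothing near $\partial\cN$ gives a smooth map $f:B\to\cN$ which is the identity near $K$. Let $\xi=f^*TM$, a Hermitian bundle over $B$. Choose a smooth function $\psi:\xi\to[0,1]$ equal to $1$ near $K\times\{0\}$, with compact support in a neighborhood of this set on which $f$ is the identity and $\phi$ is defined. Put
\[
H_x(w)=\psi(x,w)H(\phi_x(w))+1-\psi(x,w),\qquad x\in B,\ w\in\xi_x .
\]
This is a non-negative $C^2$ function on $\xi$, constant outside a compact set, and $H_x(0)=0$ exactly for $x\in K$. Below, $\nabla$ refers to the variable $w$. Fix $L>0$ with $|\nabla^2H_x(w)|\le L$ everywhere. Taylor's formula at $w$, applied to $H_x(w-L^{-1}\nabla H_x(w))\ge0$, gives
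\begin{equation}\label{gradient}
|\nabla H_x(w)|^2\le2LH_x(w).
\end{equation}

Apply the definitions of Subsection \ref{sslinear} to each fiber $\xi_x$, with $S_x=\nabla^2H_x(0)$. From now on $V$, $V^\nu$, $V_m^\pm$, etc.\ denote the resulting bundles over $B$, and $P_x$, $Q_{x,T}$ the resulting forms. For $x\in K$ the operator $S_x\ge0$ is the Hessian of $H$. Define
\[
\cH(x,v)=\int H_x(v(t))\,dt .
\]
For every $\varepsilon>0$ the remainder in the second order Taylor formula for $H_x$ at $0$ is at most $\varepsilon|w|^2+C_\varepsilon|w|^3$. Since $v$ has mean zero and $H^{1/2}$ embeds in $L^3$,
\begin{equation}\label{taylor}
\cH(x,v)=H_x(0)+P_x(v)+o(\|v\|^2)\quad\text{as }\|v\|\to0,\text{ uniformly in }x\in B .
\end{equation}

Let $b>2$ be a constant, to be fixed in \eqref{constants}. For $E>0$ and $\nu\in\bN$ choose a smooth function $\chi_\nu:\bR\to\bR$ with $0\le\chi_\nu'\le T_0$ and
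\[
\chi_\nu=0\text{ on }(-\infty,E],\qquad\chi_\nu'=T_0\text{ on }[E+E/\nu,\,bE],\qquad\chi_\nu'=0\text{ on }[(b+1)E,\infty).
\]
Then
\begin{equation}\label{chi}
\chi_\nu(h)\ge0,\qquad\chi_\nu(h)\ge T_0\big(\min\{h,bE\}-2E\big).
\end{equation}
We study the $S^1$-invariant $C^2$ functions
\[
\Phi_\nu:V^\nu\to\bR,\qquad\Phi_\nu(x,v)=A(v)-\chi_\nu(\cH(x,v)).
\]
Embed $\xi$ as a Hermitian subbundle of some $B\times\bC^{n'}$. Distances in $V$ and the Riemannian metric of $V^\nu$ are those induced from $B\times L^2(S^1,\bC^{n'})$. Since $A$ is non-degenerate and $\nabla H_x$ is bounded, $|d\Phi_\nu|\to\infty$ at infinity in $V^\nu$.

Finally put $X=(V^\nu\times S^{2r+1})/S^1$. This is a vector bundle $X=X^+\oplus X^-$ over $B\times\CP^r$. In Case I we have $X=V^\nu$. Invariant functions and subsets of $V^\nu$ define functions and subsets of $X$, which we denote by the same symbols. The critical points of $\Phi_\nu$ on $X$ come from its critical points on $V^\nu$. Let $u$ be the standard generator of $H^2(\CP^r)$, with $u^0=1$ also for $r=0$. Let $\mu\ne0$ be the image in $H^{2n}(B)$ of a generator of $H^{2n}(B,B\setminus\{x_0\})$. We use the same letters for the pull-backs of these classes.

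\subsection{Linking}

We first find a family of directions in which $\Phi_\nu$ becomes negative.

\begin{Lemma}\label{test}
For a suitable choice of $T_0>T_1$ in Case I, and of $\cN$ in Case II, there are $\nu_0\in\bN$ and a compact subset $\Sigma$ of $\{w\in X^+:\|w\|=1\}$, the same for all $\nu\ge\nu_0$, such that
\begin{enumerate}
\item the restriction of $\mu u^{k-1}$ to $\Sigma$ is not zero,
\item $Q_{x,T_0}$ is negative definite on $X^-\oplus\bR w$ for every $w\in\Sigma$ lying over a point $x\in K$.
\end{enumerate}
In {\rm(2)}, $X^-$ stands for the fiber over the base point of $w$.
\end{Lemma}

\begin{proof}
For $x\in K$ the form $Q_{x,T}$ is non-increasing in $T$, and it is negative definite on every $V_m^-$.

\emph{Case I.} Fix $T'>\tau_1^+$. For $x\in K$, call $s\in\xi_x\setminus\{0\}$ \emph{good} if $Q_{x,T'}$ is negative definite on the span of $V_1^-$ and the loop $e^{2\pi tJ}s$. By Lemma \ref{linear} the index of $Q_{x,T'}$ on $V_1$ exceeds $\dim V_1^-$. Every negative definite subspace extends to one of dimension equal to the index, so each fiber over $K$ contains a good vector. Good vectors form an open subset of $\xi|_K$, invariant under multiplication by non-zero real numbers. Multiplying local sections by bump functions, we obtain continuous sections $s_1,\dots,s_p$ of $\xi$ with no common zero in $B$, each of which is good or zero at every point of $K$. We place them in different Fourier modes:
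\[
w_x(t)=\sum_{m=1}^pe^{2\pi mtJ}s_m(x),\qquad\Sigma=\{w_x/\|w_x\|:x\in B\}.
\]
As $\Sigma$ is the image of a section, (1) holds. Take $T_0>\max\{T_1,pT'\}$ and $\nu_0=p$. For $y\in V_1$ we have $Q_{x,T_0}(y(m\,\cdot))\le Q_{x,mT'}(y(m\,\cdot))=mQ_{x,T'}(y)$ whenever $x\in K$ and $m\le p$. Thus $Q_{x,T_0}$ is negative definite on the span of $V_m^-$ and $e^{2\pi mtJ}s_m(x)$. The modes are orthogonal, which gives (2).

\emph{Case II.} For $x\in K$ we have $\tau_k(x)<T_0<\tau_{k+1}(x)$. By Lemma \ref{linear}, the invariant quadratic form
\[
V_m^+\ni w\mapsto\max_{y\in V_m^-}Q_{x,T_0}(w+y)
\]
is non-degenerate, of complex index $\#\{l:T_0\beta_l(x)>2\pi m\}$. These indices add up to $k$, and they vanish for $m$ greater than some $\nu_0$ independent of $x$. The negative eigenspaces therefore form an invariant complex bundle $F\subset V^{\nu_0,+}$ of rank $k$ over $K$, and $Q_{x,T_0}$ is negative definite on $V^{\nu,-}\oplus F$. After a continuous extension of the Hessian, the same definition gives a bundle over a neighborhood of $K$ in $M$. Choose $\cN$ inside this neighborhood and pull the bundle back to $B$ by $f$.

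Let $\Sigma$ be the unit sphere bundle of $(F\times S^{2r+1})/S^1\to B\times\CP^r$. Then (2) holds. The Euler class of this bundle has the form $e_0u^k+e_1u^{k-1}+\dots+e_k$ with $e_i\in H^{2i}(B)$. On each component of $B$ the coefficient $e_0$ is, up to sign, the product of the weights of $F$, so it is not zero. Hence every non-zero multiple of this polynomial in $H^*(B)[u]$ has degree at least $k$ in $u$. In degrees up to $2r=2n+2k$ the ring $H^*(B)[u]$ coincides with $H^*(B\times\CP^r)$. So $\mu u^{k-1}$ is not a multiple of the Euler class, and the Gysin sequence gives (1).
\end{proof}

Increase $\nu_0$ so that $\nu_0\ge\max\{k,T_0L/\pi\}$, and let $\nu\ge\nu_0$. Then
\begin{equation}\label{high}
T_0|P_x(v)|\le\tfrac12\|v\|^2\qquad\text{for }x\in B,\ v\in V_m,\ m>\nu_0 .
\end{equation}
Use compactness for the modes $m\le\nu_0$ and \eqref{high} for the others. We obtain $\kappa>0$ and an open neighborhood $B_1$ of $K$, both independent of $\nu$, such that
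\begin{equation}\label{negative}
Q_{x,T_0}(v)\le-\kappa\|v\|^2\qquad\text{for }v\in X^-\oplus\bR w,\ w\in\Sigma\text{ over }x\in B_1 .
\end{equation}

Next we find directions in which $\Phi_\nu$ is positive. Put $T_-=\tau_j^+-\delta/3<\tau_j(x_0)$. By Lemma \ref{linear}, $Q_{x_0,T_-}$ is positive definite on an invariant subspace $W_0\subset V_{x_0}^{\nu_0}$ of complex dimension $n\nu_0-j+1$. By \eqref{high} it is positive definite on
\[
W=W_0\oplus\bigoplus_{\nu_0<m\le\nu}V_m^+\subset V^\nu_{x_0}.
\]
Since $A\ge Q_{x_0,T_-}$, we have $\|v^-\|<\|v^+\|$ on $W_0\setminus\{0\}$. Consequently
\[
W=\{v\in V_{x_0}^\nu:v^-=Dv^+,\ \Pi v^+=0\}.
\]
Here $\Pi$ is the orthogonal projection onto an invariant subspace $Z\subset V_{x_0}^{\nu_0,+}$ of complex dimension $j-1$, and $D$ is an equivariant linear map whose norm $\|D\|<1$ does not depend on $\nu$.

Now fix $\rho$ and then $b$ so that
\begin{equation}\label{constants}
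\rho>\max\Big\{\frac{2T_0}{\kappa},\ \frac{\tau_j^+}{1-\|D\|^2}\Big\},\qquad T_0(b-2)>\max\{\rho,\ T_1(b+1)\},
\end{equation}
and put
\[
R=\sqrt{\rho E},\qquad a=(\tau_j^+-\delta/2)E .
\]
All constants other than $E$ and $\nu$ are now fixed. In the rest of this section the symbols $o$ and $O$ refer to $E\to0$ and are uniform in all other variables, including $\nu$.

Let $\Delta\to\Sigma$ be the disc bundle of triples $(w,y,s)$, where $w\in\Sigma$, the vector $y\in X^-$ has the same base point as $w$, $\|y\|\le R$ and $0\le s\le R$. Let $\partial\Delta$ be its sphere bundle. Put
\[
g:\Delta\to X,\qquad g(w,y,s)=y+sw,\qquad Y=g(\partial\Delta).
\]
Let $\theta\in H^{2n\nu+1}(X,Y)$ be the pull-back of the Thom class of $X^-\oplus\bR$ by the map $v\mapsto(v^-,\|v^+\|^2-a)$. This map does not vanish on $Y$, because $0<a<R^2$. Define
\[
\gamma_i=u^{i-1}\mu\,\theta\in H^{2n+2n\nu+2i-1}(X,Y),\qquad i=j,\dots,k,
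\]
and let $c_i^\nu=c(\gamma_i)$ be the corresponding minimax values of $\Phi_\nu$, as in Lemma \ref{minimax}.

\begin{Lemma}\label{link}
For all sufficiently small $E$ and all $\nu\ge\nu_0$ we have $\Phi_\nu\le0$ on $Y$ and
\[
a\le c_j^\nu\le\dots\le c_k^\nu\le R^2 .
\]
\end{Lemma}

\begin{proof}
\emph{Step 1: the values on $Y$.} Let $v=y+sw\in Y$. If $s=0$ or $\|y\|=R$, then $\Phi_\nu\le A(v)\le0$. If $s=R$, then $R^2\le\|v\|^2\le2R^2$, and \eqref{taylor}, \eqref{chi} give
\[
\Phi_\nu(x,v)\le\max\big\{Q_{x,T_0}(v)-T_0H_x(0)+2T_0E+o(E),\ R^2-T_0(b-2)E\big\}.
\]
The second term is negative by \eqref{constants}. For $x\in B_1$ the first is at most $(2T_0-\kappa\rho)E+o(E)<0$, by \eqref{negative}. For $x\notin B_1$ it is negative because $H_x(0)$ is bounded away from zero and the other summands are $O(E)$.

\emph{Step 2: the upper bound.} The class $g^*\theta$ is a Thom class of $(\Delta,\partial\Delta)\to\Sigma$. By Lemma \ref{test}(1) and the Thom isomorphism, $g^*\gamma_k\ne0$. As $\Phi_\nu\le A\le R^2$ on $g(\Delta)$, we get $c_k^\nu\le R^2$. The relation $\gamma_{i+1}=u\gamma_i$ gives $c_i^\nu\le c_{i+1}^\nu$.

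\emph{Step 3: the lower bound.} Let $\Lambda=\{v\in W:A(v)=a\}$. On $\Lambda$ we have $\|v\|^2=O(E)$ and $P_{x_0}(v)\le a/T_-$. By \eqref{taylor}, $\cH\le a/T_-+o(E)<E$ there. Hence $\Phi_\nu=a$ on $\Lambda$, and it suffices to show that $\gamma_j$ comes from $H^*(X,X\setminus\Lambda)$.

Choose a unitary trivialization of $\xi$ over a coordinate ball $B_0$ around $x_0$. For $\lambda\in[0,1]$ consider the equivariant map $\sigma_\lambda:V^\nu|_{B_0}\to\bR^{2n}\oplus V_{x_0}^{\nu,-}\oplus\bR\oplus Z$,
\[
\sigma_\lambda(x,v)=\big(x-x_0,\ v^--\lambda Dv^+,\ \|v^+\|^2-\lambda^2\|Dv^+\|^2-a,\ \lambda\Pi v^+\big).
\]
It induces a map from $X|_{B_0}$ to an oriented vector bundle over $\CP^r$. For all $\lambda$ its zeros lie in the compact set
\[
\Lambda'=\big\{x=x_0,\ \|v^-\|\le\|v^+\|,\ a\le\|v^+\|^2\le a/(1-\|D\|^2)\big\},
\]
which is disjoint from $Y$ by \eqref{constants}. By excision, the pull-back of the Thom class by $\sigma_\lambda$ defines a class in $H^*(X,X\setminus\Lambda')$, hence in $H^*(X,Y)$. This class does not depend on $\lambda$. For $\lambda=0$ it is, up to sign, the product of $\mu$, $\theta$ and the Euler class of the bundle associated with $Z$. The weights of $Z$ are non-zero, so this product is a non-zero multiple of $\gamma_j$. For $\lambda=1$ the zero set is $\Lambda$, so the class comes from $H^*(X,X\setminus\Lambda)$.
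\end{proof}

\subsection{Passing to the limit}

Fix $E$. An \emph{approximating sequence at the level $c$} is a sequence $p_\nu=(x_\nu,v_\nu)\in V^\nu$, with $\nu$ running through an infinite subset of $\bN$, such that $\Phi_\nu(p_\nu)\to c$ and $|d\Phi_\nu(p_\nu)|\to0$. In Case I we require in addition that $p_\nu$ be a critical point of Morse index at most $2n+2n\nu+1$.

\begin{Lemma}\label{limit}
Let $E$ be sufficiently small. Every approximating sequence at a level $c\ge a$ has a subsequence converging to a point $(x,v)\in V$ such that
\begin{enumerate}
\item $A(v)=c$, $|\dot v|_2=O(\sqrt E)$ and $\dist(x,K)=o(1)$,
\item the loop $z=\phi_x\circ v$ is not constant, $H(z)\equiv E$, and $\dot z=TJ\nabla H(z)$ for some $T$ with $\tau_j^+-\delta<T\le T_1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $h_\nu=\cH(p_\nu)$ and $T^\nu=\chi_\nu'(h_\nu)$. Passing to a subsequence, let $x_\nu\to x$ and $T^\nu\to T\in[0,T_0]$. Near $x$ we use a unitary trivialization of $\xi$, taken from a fixed finite family. In this trivialization $A$ does not depend on $x$.

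\emph{Step 1: convergence.} Let $\pi_\nu$ be the $L^2$-projection onto the fiber of $V^\nu$. Differentiating along the fiber, we get
\[
\big|-J\dot v_\nu-T^\nu\pi_\nu\nabla H_{x_\nu}(v_\nu)\big|_2\to0 .
\]
Since $T^\nu=0$ when $h_\nu\ge(b+1)E$, inequality \eqref{gradient} gives
\[
T^\nu|\nabla H_{x_\nu}(v_\nu)|_2\le T_0\sqrt{2L(b+1)E}.
\]
So $v_\nu$ is bounded in $H^1$. A subsequence converges uniformly, and then by the equation also in $H^1$, to a loop $v$ with $|\dot v|_2=O(\sqrt E)$ and
\begin{equation}\label{fibereq}
-J\dot v=T\big(\nabla H_x(v)-\zeta\big),\qquad\zeta=\int\nabla H_x(v)\,dt .
\end{equation}
In particular $\max|v|=O(\sqrt E)$. As $A(v)\ge c>0$, we have $v\ne0$ and $T>0$. Therefore $h=\lim h_\nu=\cH(x,v)$ lies in $[E,(b+1)E]$. By \eqref{taylor}, $H_x(0)=O(E)$, so $\dist(x,K)=o(1)$. Hence for small $E$ the function $\psi$ equals $1$ near all points $(x,v(t))$. Finally, $v_\nu$ is bounded in $L^2$, so $\partial_x\Phi_\nu(p_\nu)=-T^\nu\partial_x\cH(p_\nu)$ tends to zero. Thus
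\begin{equation}\label{baseeq}
\partial_x\cH(x,v)=0 .
\end{equation}

\emph{Step 2: $\zeta=0$.} Regard $\zeta\in\xi_x=T_xM$ as a direction in the base, and define a vector field on a ball in $\xi_x$ by
\[
\Xi(w)=d\phi_x(w)^{-1}\,\partial_x\phi_x(w)\zeta .
\]
Then $\Xi(0)=\zeta$ and $|\Xi(w)-\zeta|\le C|w||\zeta|$, with a uniform constant $C$. In our trivialization $\phi_x^*\omega$ is the standard form for all $x$, so $\Xi$ is a symplectic vector field. Thus the form $\omega_x(\Xi,\cdot)$ is exact on the ball, and
\[
\int\langle-J\dot v,\Xi(v)\rangle\,dt=\int\omega_x(\Xi(v),\dot v)\,dt=0 .
\]
By \eqref{baseeq}, the chain rule and \eqref{fibereq},
\[
0=\int\langle\nabla H_x(v),\Xi(v)\rangle\,dt=\int\langle\zeta,\Xi(v)\rangle\,dt\ge\big(1-C\max|v|\big)|\zeta|^2 .
\]
Hence $\zeta=0$ for small $E$. Since $\phi_x$ is symplectic, $z=\phi_x\circ v$ solves $\dot z=TJ\nabla H(z)$. Its energy is constant and therefore equals $h$. Moreover, as $v$ has mean zero, \eqref{taylor} and $H_x(0)\ge0$ give
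\begin{equation}\label{action}
A(v)=\frac T2\int\langle\nabla H_x(v)-\nabla H_x(0),v\rangle\,dt=TP_x(v)+o(E)\le Th+o(E).
\end{equation}

\emph{Step 3: $T\le T_1$.} Otherwise there are energies $E\to0$, and for each of them an approximating sequence, whose limits satisfy $T_1<T\le T_0$ and $x\to x_*\in K$. In Case II this contradicts Lemma \ref{necessary}, because $[T_1,T_0]$ contains none of the numbers $\tau_i(x_*)$.

In Case I we have $T_1>\tau_{n+2}(x_*)$. By Lemma \ref{linear} and \eqref{high}, there is a subspace of $V_{x_*}^\nu$ of real dimension $2n\nu+2n+4$ on which $Q_{x_*,T_1}(y)\le-\kappa'\|y\|^2$, with $\kappa'>0$ independent of $\nu$. Use a unitary trivialization near $x_*$. If $E$ is small and then $\nu$ is large, we have $T^\nu>T_1$, and $\nabla^2H_{x_\nu}(v_\nu(t))$ is as close to $S_{x_*}\ge0$ as we wish, uniformly in $t$. So the form
\[
y\mapsto2A(y)-T^\nu\int\langle\nabla^2H_{x_\nu}(v_\nu)y,y\rangle\,dt
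\]
is negative definite on this subspace. On vertical vectors annihilated by $d\cH(p_\nu)$ this form is the Hessian of $\Phi_\nu$. Hence the Morse index of $p_\nu$ is at least $2n\nu+2n+3$, a contradiction.

\emph{Step 4: $h=E$.} By Step 3, $T^\nu<T_0$ for large $\nu$, so $h_\nu\notin[E+E/\nu,bE]$. If $h_\nu>bE$ for infinitely many $\nu$, then \eqref{chi}, \eqref{action} and \eqref{constants} yield
\[
c\le T_1(b+1)E+o(E)-T_0(b-2)E<0,
\]
which is false. Thus $h_\nu<E+E/\nu$ for large $\nu$. It follows that $h=E$, $\chi_\nu(h_\nu)\to0$ and $A(v)=c$. Now \eqref{action} gives $a\le TE+o(E)$, whence $T>\tau_j^+-\delta$.
\end{proof}

\subsection{Proofs of Theorems \ref{thmB} and \ref{thmC}}

Fix a small $E$. By Lemma \ref{link} we may restrict $\nu$ to an infinite set along which $c_i^\nu\to c_i\ge a$ for $i=j,\dots,k$. Lemma \ref{minimax} provides an approximating sequence at each level $c_i$. In Case I the bound on the index holds because $\gamma_1$ has degree $2n+2n\nu+1$.

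\begin{proof}[Proof of Theorem \ref{thmB}]
Apply Lemma \ref{limit} in Case I at the level $c_1$. The required solution is $t\mapsto z(t/T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
For $c\ge a$ let $\cS_c\subset V$ be the set of limits of approximating sequences at the level $c$. It is $S^1$-invariant, closed by a diagonal argument, and bounded in $H^1$. Hence it is compact, and the equivariant map $(x,v)\mapsto z=\phi_x\circ v$ from $\cS_c$ to $C(S^1,M)$ is continuous. The group $\Gamma\times S^1$ acts on $C(S^1,M)$. For small $E$ the loops $z$ obtained in this way have the following three properties.

(i) \emph{Loops in different $\Gamma\times S^1$-orbits give solutions which are distinct modulo $\Gamma$.} Indeed, two solutions with the same trajectory modulo $\Gamma$ have the same minimal period. It exceeds $\tau_1^--\delta$ by Lemma \ref{necessary}. By \eqref{delta} their periods $T$ differ by less than this number, so they are equal. Then the loops lie in one orbit.

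(ii) \emph{Loops coming from different levels $c$ lie in different orbits.} Indeed, $c=A(v)$ is the integral of $\omega$ over a small disc bounded by $z$. As $\omega$ is locally exact, all small discs give the same value. This value is preserved by $\Gamma\times S^1$.

(iii) \emph{The isotropy group of $z$ in $\Gamma\times S^1$ is finite.} Otherwise, since $z$ is not constant, there are a unit vector $\alpha$ in the Lie algebra of $\Gamma$ and $s\in\bR$ such that the vector field $\alpha_M$ generated by $\alpha$ satisfies $\alpha_M(z)=s\dot z$. The fields $\alpha_M$ form a compact family and have no zeros on $K$. So near $K$ they have neither zeros nor closed integral curves of small diameter, a contradiction.

If $c_j<\dots<c_k$, the theorem follows from (i), (ii) and Lemma \ref{limit}. Suppose that $c_i=c_{i+1}=c$. We show that the loops coming from $\cS_c$ lie in infinitely many orbits, which by (i) completes the proof.

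Assume that they lie in the orbits of finitely many of them, $z_1,\dots,z_p$. By (iii) we can choose a common multiple $m$ of the orders of their isotropy groups. The formula $(\gamma,t)\cdot z_l\mapsto e^{2\pi imt}$ defines a continuous function on the union of these orbits. It gives a continuous map $\cS_c\to\bC\setminus\{0\}$ which is $S^1$-equivariant with weight $m$. By the Tietze theorem and averaging, this map extends to an equivariant map $V\to\bC$. Let $O\supset\cS_c$ be the open set where the extension does not vanish. Over the corresponding subset of $X$, a line bundle with Chern class $\pm mu$ has a nowhere zero section. Hence
\begin{equation}\label{uzero}
u|_O=0\quad\text{for every }\nu .
\end{equation}

Choose $\varrho>0$ such that $O$ contains the $4\varrho$-neighborhood of $\cS_c$. There is $\eta\in(0,c/2)$ such that, for large $\nu$,
\[
|d\Phi_\nu|\ge\eta\quad\text{on}\quad\{|\Phi_\nu-c|\le\eta,\ \dist(\cdot,\cS_c)\ge\varrho\}.
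\]
Otherwise some approximating sequence would stay away from $\cS_c$, contrary to Lemma \ref{limit}. Put $\varepsilon=\frac13\min\{\eta,\eta\varrho\}$ and
\[
O'=\{\Phi_\nu<c-\varepsilon\}\cup\{\Phi_\nu<c+\varepsilon,\ \dist(\cdot,\cS_c)>3\varrho\}.
\]
Multiply the normalized negative gradient of $\Phi_\nu$ on $V^\nu$ by an invariant Lipschitz cut-off function which is supported in the set where we have just bounded $|d\Phi_\nu|$, and equals $1$ on $\{|\Phi_\nu-c|\le\varepsilon,\ \dist(\cdot,\cS_c)\ge2\varrho\}$. The resulting flow is equivariant, fixes $\{\Phi_\nu\le0\}$, and in time $\varrho$ moves $O'$ into $\{\Phi_\nu<c-\varepsilon\}$.

For large $\nu$ we have $c_i^\nu>c-\varepsilon$. Hence $\gamma_i$ vanishes on $(O',Y)$, so it comes from $H^*(X,O')$. By \eqref{uzero}, $u$ comes from $H^2(X,O)$. Therefore $\gamma_{i+1}=u\gamma_i$ comes from $H^*(X,O\cup O')$. Since $O\cup O'\supset\{\Phi_\nu<c+\varepsilon\}$, we get $c_{i+1}^\nu\ge c+\varepsilon$ for all large $\nu$. This contradicts $c_{i+1}^\nu\to c$.
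\end{proof}

\subsection{Proof of Theorem \ref{thmA}}\label{proofA}

Put $H(q,p)=\frac12|p|^2+U(q)-U(q_0)$ and $K=\Gamma(q_0)\times\{0\}$. Let $M$ be a small invariant neighborhood of $K$ in $\bR^{2n}$, with the diagonal action of $\Gamma$. By (1), $K$ is a strict minimum set. The non-zero frequencies at each of its points are $\beta_1,\dots,\beta_\ell$. The rest of the proof uses only the fact that the frequencies are constant on $K$.

\begin{proof}[Proof of {\rm(a)}]
The functions $\tau_i$ are constant, and $\tau$ occurs $d(\tau)$ times among them. Thus $\tau=\tau_j=\dots=\tau_k<\tau_{k+1}$ with $k-j+1=d(\tau)$. Decrease $\delta$ so that no other value $\tau_i$ lies in $[\tau-\delta,\tau+\delta]$. Apply Theorem \ref{thmC}, with the group $\Gamma$ if $\Gamma_{q_0}$ is finite and with the trivial group otherwise. We obtain $d(\tau)$ solutions, whose periods tend to $\tau$ as $E\to0$ by Lemma \ref{necessary}.

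By the same lemma their minimal periods are bounded away from zero. Suppose that $\tau=2\pi/\beta$ for one of the frequencies $\beta$, and that along a sequence $E\to0$ some of the periods found are not minimal. Then a subsequence of the minimal periods tends to $\tau/m$ with an integer $m\ge2$. Lemma \ref{necessary} gives $\beta_i/\beta\in m\bN$ for some $i$. This proves the statement on minimality.
\end{proof}

\begin{proof}[Proof of {\rm(b)}]
Divide $\beta_1,\dots,\beta_\ell$ into classes of mutually commensurable numbers. For each class choose a common multiple $\tau$ of the corresponding numbers $2\pi/\beta_i$. Then $d(\tau)$ is the size of the class, so (a) gives $\ell$ solutions in total. Let $\tau,\tau'$ belong to different classes, so that $\tau/\tau'$ is irrational. Suppose that along a sequence $E\to0$ one trajectory has periods $T\to\tau$ and $T'\to\tau'$. Both are bounded integer multiples of its minimal period. Hence $T/T'$ ranges over a finite set of rational numbers, which is impossible. As $\Gamma$ preserves periods, solutions from different classes are distinct modulo $\Gamma$.
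\end{proof}

\section{Applications}\label{appl}

\subsection{The Lennard-Jones and Schwarzschild problems}

Consider $N\ge2$ particles of unit mass in $\bR^d$, with center of mass at the origin, and the potential
\[
U(q)=\sum_{i<j}\Big(\frac{b_{ij}}{|q_i-q_j|^{\alpha}}-\frac{a_{ij}}{|q_i-q_j|^{\alpha'}}\Big),\qquad a_{ij},b_{ij}>0,\quad\alpha>\alpha'>0 .
\]
The exponents $(12,6)$ give the Lennard-Jones problem and $(3,1)$ the Schwarzschild problem. In \cite{PRS} planar cases with two or three bodies are treated by means of an explicit description of the minima. Theorem \ref{thmB} needs no such description.

\begin{Corollary}
For all $N\ge2$ and $d\ge1$ the potential $U$ attains its infimum on a compact set $K_0$. There are $E_0,T_*>0$ such that for every $E\in(0,E_0)$ the system \eqref{newton} has a non-stationary periodic solution with energy $\min U+E$ and period at most $T_*$. These solutions approach $K_0$ as $E\to0$.
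\end{Corollary}

\begin{proof}
The pair potentials are bounded below, tend to $+\infty$ at collisions, and are strictly increasing on a common half-line $[r_0,\infty)$. Suppose that the values of some coordinate of the particles leave a gap longer than $r_0$. Moving the two groups together until the gap equals $r_0$ lowers $U$. Hence the infimum is taken over a bounded set of configurations, which contains all minimizers. So $K_0$ is non-empty and compact.

For $q\in K_0$ write $U(sq)=s^{-\alpha}U_1-s^{-\alpha'}U_2$ with $U_1,U_2>0$. The first derivative at $s=1$ vanishes, so $\alpha U_1=\alpha'U_2$. The second derivative is then $\alpha(\alpha-\alpha')U_1>0$. Thus $\nabla^2U(q)\ne0$, and Theorem \ref{thmB} applies to $K=K_0\times\{0\}$.
\end{proof}

For Newtonian systems the existence of some periodic solution on a compact \emph{regular} level is classical, see \cite{Be}. The corollary adds the uniform bound on the period, so that the solutions are small oscillations.

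\subsection{A charged particle in a potential field}

Let $\mathcal Q$ be a closed Riemannian manifold, $\sigma$ a smooth closed $2$-form on it, and $U\in C^2(\mathcal Q,\bR)$. The motion of a charge is the flow of $H=\frac12|p|^2+U(q)$ on $T^*\mathcal Q$, with the symplectic form twisted by $\sigma$.

\begin{Corollary}
Suppose that $\sigma_q$ and $\nabla^2U(q)$ do not both vanish at any global minimum $q$ of $U$. Then every energy level slightly above $\min U$ carries a non-stationary contractible periodic solution, and the periods are uniformly bounded.
\end{Corollary}

\begin{proof}
The linearized equation at a minimum is $\ddot y=\mathsf L\dot y-\nabla^2U(q)y$, where $\mathsf L$ is the skew-symmetric operator representing $\sigma_q$. The trace of the square of the corresponding first order matrix gives $2\sum\beta_i^2=2\tr\nabla^2U(q)-\tr\mathsf L^2>0$. Apply Theorem \ref{thmB} to $H-\min U$. By Lemma \ref{necessary} the solutions have small diameter, so they are contractible.
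\end{proof}

For $U=0$ this is the theorem of \cite{As} quoted in the introduction.

\subsection{The role of the assumptions}

By Lemma \ref{necessary}, assumption (2) of Theorem \ref{thmA} is necessary for the existence of small non-stationary solutions of bounded period. The number $\ell$ in (b) is optimal, as shown by $U(x,y)=|x|^4+\frac12\sum_{i=1}^\ell\beta_i^2y_i^2$ with pairwise incommensurable $\beta_i$.

\begin{Example}
The minimum has to be strict. The origin is a local minimum of $U(x,y)=\frac12(1+x)y^2$ with non-zero Hessian. Since $\ddot x=-\frac12y^2$, all periodic solutions are stationary.
\end{Example}

\begin{Example}
In Theorem \ref{thmB} the condition $\beta_1>0$ cannot be dropped even at one point. Let
\[
U(x,y)=\dist(x,[0,1])^4+\max\{x,0\}^3y^2+y^4 .
\]
Its minima form the segment $[0,1]\times\{0\}$, on which the Hessian vanishes only at the origin. By Lemma \ref{necessary}, non-stationary solutions of bounded period and small energy would lie in $\{x>0\}$. There $\ddot x\le-3x^2y^2$, so all periodic solutions are stationary.
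\end{Example}

\begin{Example}\label{nobranch}
Theorem \ref{thmA} covers minima from which no connected family bifurcates. Let
\[
U(x,y)=\varphi(x)+\tfrac12(1+x)y^2,\qquad\varphi(x)=x^6\big(2+\sin(1/x)\big).
\]
The origin is a strict minimum, so every low level carries a solution with minimal period close to $2\pi$. The zeros of $\varphi'$ accumulate at $0$ from both sides.

Consider a small solution of bounded period $T$ whose mean $\bar x$ satisfies $\varphi'(\bar x)=0$. Put $s=\max|x-\bar x|$. Then $|\varphi'(x)|\le\varepsilon s$, where $\varepsilon$ is small because $\varphi''(0)=0$. Integrating $\ddot x=-\varphi'(x)-\frac12y^2$ gives $\frac12\int_0^Ty^2\,dt\le\varepsilon Ts$. Hence $s\le T\int_0^T|\ddot x|\,dt\le2\varepsilon T^2s$, so $s=0$ and $y\equiv0$. Thus along a connected family of small non-stationary solutions of bounded period, $\bar x$ stays in one component of $\{\varphi'\ne0\}$. Such a family cannot approach the origin.
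\end{Example}

\end{document}
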